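\documentclass[12pt,conference,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Dm}{D_{\max}}

\begin{document}

\title{\huge A Short Proof of the Dispersion Formula\\ for Lossy Source Coding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ingber and Kochman determined, to within $O(\log n/n)$, the least rate at which a discrete memoryless source can be quantized in blocks of length $n$ with a given excess distortion probability. We give a short, self-contained proof of their theorem. Its main step is an elementary lower bound on the probability of a distortion ball: tilt the codeword distribution until the threshold is a median, and turn one sample into another, one letter at a time. This replaces both the refined type covering lemma and the local normal approximation used in earlier proofs. The converse follows by differentiating a time-sharing inequality. For completeness, the quadratic-Gaussian case is also proved.
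\end{abstract}

\section{Introduction}\label{sec:intro}

The rate needed to describe a discrete memoryless source (DMS) $\bp$ within average distortion $D$ is the rate-distortion function (RDF) \cite{Berger}
\begin{equation}\label{eqn:RDF}
R(\bp,D)=\min_{W:\,E_{\bp,W}[d(X,Y)]\le D} I(\bp,W).
\end{equation}
A stricter criterion concerns the individual block. An \emph{excess distortion} event occurs when the source word $\bx$ and its reproduction $\by$ satisfy
\[
d(\bx,\by)\triangleq\frac1n\sum_{k=1}^n d(x_k,y_k)>D .
\]
Marton \cite{Marton} found the exponent of this event at a fixed rate. If its probability is held at $\eps$ instead, the least rate is
\begin{equation}\label{eqn:approx}
R\cong R(\bp,D)+\sqrt{\frac{V(\bp,D)}{n}}\,Q^{-1}(\eps),
\end{equation}
where $Q$ is the standard Gaussian tail function and $V(\bp,D)$ is the \emph{excess distortion dispersion}.\footnote{All logarithms are natural, and $D(\cdot\|\cdot)$ denotes divergence.} This counterpart of the normal approximation in channel coding \cite{Strassen,PPV} is due to Ingber and Kochman \cite{IK} and, independently, to Kostina and Verd\'u \cite{KV}.

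Our contribution is a simpler proof of the main theorem of \cite{IK}, stated below as Theorem~\ref{thm:discrete}, with the same hypotheses and the same remainder. Apart from textbook properties of mutual information and divergence, it quotes only Hoeffding's inequality and the Berry--Esseen theorem. The difficult step in \eqref{eqn:approx} is to estimate, within a polynomial factor, the probability that a random codeword lands within distortion $D$ of a given source word. Lemma~\ref{lem:ball} does this in a few lines, for every block length and with no regularity assumption.

Earlier proofs take this step in one of two ways. The first, followed in \cite{IK} and in the monographs \cite[Sec.~3.6]{TanBook}, \cite[Sec.~3.5]{ZM}, relies on refined type covering \cite{YuSpeed,ZYW}. There one rounds a test channel to a conditional type, controls the resulting change in mutual information, and estimates the sizes of type classes. The second, followed in \cite{KV,TK,Tan26} after Yang and Zhang \cite{YZ}, tilts the codeword distribution so that the \emph{mean} distortion is $D$. One must then control the tilting parameter and the tilted variance, and apply a normal approximation to a window of constant width. This route also uses the optimality conditions for \eqref{eqn:RDF} \cite{Csiszar}. It yields refinements that we do not attempt: abstract alphabets \cite{KV}, non-identical components \cite{TK}, and the exact third-order term $\frac{\log n}{2n}$ at interior distortion levels \cite{Tan26}.

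The closest antecedent of our lemma is \cite[Lemma~1]{KV}, which also reduces the ball to a window under a tilted distribution. We tilt so that the \emph{median} is $D$. The window then has probability at least $1/(4n)$ by a union bound, and the tilting parameter cancels without being estimated. The union bound is the familiar hybrid, or canonical path, argument \cite{GM,JS}; we know of no earlier use of it for distortion balls.

\section{Main Result for Discrete Memoryless Sources}\label{sec:main}

Let $\X=\{1,\dots,L\}$ and $\Y=\{1,\dots,K\}$ be the source and reproduction alphabets, and let $d:\X\times\Y\to[0,\Dm]$. The source word $\bX$ has i.i.d.\ letters with distribution $\bp$. As in \cite{IK}, every $p_i$ is positive. We set $R(\bq,D)=\infty$ when no channel meets the distortion constraint. The RDF is convex in $D$, and is at most $\log L$ whenever it is finite. Write
\[
R'(i)\triangleq\left.\frac{\partial}{\partial q_i}R(\bq,D)\right|_{\bq=\bp}.
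\]
Here the RDF is extended differentiably off the simplex. A different extension adds a common constant to all the $R'(i)$, which affects nothing below.

The distortion ball around $\bx$ is $B(\bx)\triangleq\{\by\in\Y^n: d(\bx,\by)\le D\}$, and a codebook \emph{covers} $\bx$ if it meets $B(\bx)$. Let $R_{\bp,D,\eps}(n)$ be the least value of $\frac1n\log M$ for which some codebook of $M$ words covers $\bX$ with probability at least $1-\eps$.

\begin{theorem}[Ingber and Kochman]\label{thm:discrete}
Let $0<\eps<1$. Suppose that, in a neighborhood of $(\bp,D)$, the RDF is differentiable in the distortion level and twice differentiable in the source distribution. Then
\[
R_{\bp,D,\eps}(n)=R(\bp,D)+\sqrt{\frac{V(\bp,D)}{n}}\,Q^{-1}(\eps)+O\!\left(\frac{\log n}{n}\right),
\]
where $V(\bp,D)\triangleq\mathrm{Var}[R'(X)]$, which may be zero.
\end{theorem}

As in \cite{IK}, we replace the RDF by its tangent plane at $\bp$. Let $P_\bx$ be the type (empirical distribution) of $\bx$, and put
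\begin{equation}\label{eqn:G}
\ell(\bq)\triangleq R(\bp,D)+\sum_{i=1}^L(q_i-p_i)R'(i),\qquad G(\bx)\triangleq n\,\ell(P_\bx).
\end{equation}
Then $G(\bX)$ is a sum of $n$ bounded i.i.d.\ terms, each with mean $R(\bp,D)$ and variance $V(\bp,D)$. Call $\bx$ \emph{typical} if $\max_i|P_\bx(i)-p_i|\le\sqrt{(\log n)/n}$. Hoeffding's inequality \cite{Hoeffding} states that $\Pr\{|P_\bX(i)-p_i|>u\}\le 2e^{-2nu^2}$, so
\begin{equation}\label{eqn:typical}
\Pr\{\bX\text{ is not typical}\}\le 2L/n^2 .
\end{equation}

The following lemma turns a bound on average distortion into a bound on the probability of a ball. It is proved in Section~\ref{sec:ball}.

\begin{lem}[Ball lemma]\label{lem:ball}
Let $\bx\in\X^n$, let $\nu$ be a product distribution on $\Y^n$, and let $\mu$ be any distribution on $\Y^n$ with $E_\mu[d(\bx,\bY)]\le D-\Dm/n$. Then
\[
\nu(B(\bx))\ge\frac{1}{4n}\,e^{-D(\mu\|\nu)} .
\]
\end{lem}

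With it we show that covering $\bx$ costs $G(\bx)$ nats, up to a logarithmic term.

\begin{prop}[Cost of covering]\label{prop:cover}
Under the hypotheses of Theorem~\ref{thm:discrete}:
\begin{enumerate}
\item There is a constant $c$ such that, for all large $n$, some distribution $\bar\nu$ on $\Y^n$ satisfies
\[
\bar\nu(B(\bx))\ge n^{-c}e^{-G(\bx)}\quad\text{for every typical }\bx .
\]
\item For every $\by\in\Y^n$ and every real $r$,
\[
\Pr\{d(\bX,\by)\le D,\ G(\bX)\ge r\}\le e^{-r}.
\]
\end{enumerate}
\end{prop}

Mixing codeword distributions, as we do in part 1, is standard in universal lossy coding; see e.g.\ \cite{Merhav}. Part 2 is a form of the converse of \cite[Theorem~7]{KV} (see also \cite{Kontoyiannis}), with the gradient in place of the $D$-tilted information. We obtain it without the optimality conditions, using the change of measure of \cite{GuEffros,TW}.

\begin{proof}
\emph{Part 1.} Put $D_n=D-\Dm/n$. The RDF is finite near $(\bp,D)$, so there is an $\eta>0$ with $R(\bq,D-\eta)\le\log L$ for all $\bq$ near $\bp$. Let $\bx$ be typical, with type $\bq$. Convexity in $D$ and then Taylor's theorem give, uniformly in such $\bx$,
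\begin{equation}\label{eqn:taylor}
nR(\bq,D_n)\le nR(\bq,D)+\frac{\Dm\log L}{\eta}\le G(\bx)+O(\log n).
\end{equation}
Let $W_\bq$ attain $R(\bq,D_n)$, with output distribution $\nu_\bq$, and take $\mu=\prod_k W_\bq(\cdot|x_k)$. Then $E_\mu[d(\bx,\bY)]\le D_n$ and $D(\mu\|\nu_\bq^n)=nI(\bq,W_\bq)=nR(\bq,D_n)$. By Lemma~\ref{lem:ball},
\begin{equation}\label{eqn:balltype}
\nu_\bq^n(B(\bx))\ge\frac1{4n}\,e^{-nR(\bq,D_n)} .
\end{equation}
Let $\bar\nu$ be the average of the $\nu_\bq^n$ over the types of typical words. There are at most $(n+1)^L$ such types, so \eqref{eqn:taylor} and \eqref{eqn:balltype} prove the claim.

\emph{Part 2.} Let $\alpha>0$ be the probability of the event, and let $\tilde\bX$ be distributed as $\bX$ conditioned on it. Let $\bq_k$ be the distribution of $\tilde X_k$, and $\bq=\frac1n\sum_k\bq_k$. Since $\ell$ is affine and $\bp^n$ is a product distribution,
\begin{equation}\label{eqn:cond}
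n\ell(\bq)=E[G(\tilde\bX)]\ge r,\qquad
\sum_{k=1}^n D(\bq_k\|\bp)\le D(P_{\tilde\bX}\|\bp^n)=\log\frac1\alpha .
\end{equation}
Let $(X^*,Y^*)$ attain $R(\bp,D)$, and fix $0<\theta<1$. Draw $(X,Y)$ as $(X^*,Y^*)$ with probability $1-\theta$, and as $(\tilde X_k,y_k)$ with probability $\theta/n$ for each $k$. Let $U$ record which of these $n+1$ cases occurred, together with $Y$. Then $X$ has distribution $\bp+\theta(\bq-\bp)$ and $E[d(X,Y)]\le D$. Therefore
\[
R\bigl(\bp+\theta(\bq-\bp),D\bigr)\le I(X;U)\le E\bigl[D(P_{X|U}\|\bp)\bigr]
=(1-\theta)R(\bp,D)+\frac\theta n\sum_{k=1}^n D(\bq_k\|\bp).
\]
Subtract $(1-\theta)R(\bp,D)$, divide by $\theta$, and let $\theta\downarrow0$. This gives $n\ell(\bq)\le\sum_kD(\bq_k\|\bp)$, and by \eqref{eqn:cond}, $r\le\log(1/\alpha)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:discrete}]
Write $R=R(\bp,D)$ and $V=V(\bp,D)$, and let $n$ be large. If $V>0$, the Berry--Esseen theorem \cite[Ch.~XVI.5]{Feller} provides a constant $C$ such that
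\[
\bigl|\Pr\{G(\bX)>nR+z\sqrt{nV}\}-Q(z)\bigr|\le C/\sqrt n\quad\text{for all }z .
\]
In that case put $r_\pm=nR+\sqrt{nV}\,Q^{-1}\bigl(\eps\mp(C+2)/\sqrt n\bigr)$. If $V=0$, then $G(\bX)=nR$, and we put $r_\pm=nR$. In both cases $r_\pm=nR+\sqrt{nV}\,Q^{-1}(\eps)+O(1)$, and
\begin{equation}\label{eqn:quantiles}
\Pr\{G(\bX)>r_+\}\le\eps-\frac2{\sqrt n},\qquad
\Pr\{G(\bX)\ge r_-\}\ge\eps+\frac2{\sqrt n}.
\end{equation}

\emph{Achievability part.} Draw $M=\lceil n^{c+1}e^{r_+}\rceil$ codewords independently from $\bar\nu$. By part 1 of Proposition~\ref{prop:cover}, a typical $\bx$ with $G(\bx)\le r_+$ remains uncovered with probability at most $\exp(-Mn^{-c}e^{-r_+})\le e^{-n}$. By \eqref{eqn:typical} and \eqref{eqn:quantiles}, some codebook therefore has excess distortion probability at most
\[
\eps-\frac2{\sqrt n}+\frac{2L}{n^2}+e^{-n}\le\eps .
\]
Such words $\bx$ exist, so part 1 also shows that $n^ce^{r_+}\ge1$. Hence $\log M\le r_++(c+1)\log n+\log2$.

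\emph{Converse part.} Let a codebook of $M$ words have excess distortion probability at most $\eps$. Using \eqref{eqn:quantiles}, and then part 2 of Proposition~\ref{prop:cover} for each codeword,
\[
\frac2{\sqrt n}\le\Pr\{\bX\text{ is covered},\ G(\bX)\ge r_-\}\le Me^{-r_-}.
\]
Hence $\log M\ge r_--\frac12\log n$.
\end{proof}

\section{Hypotheses and Special Cases}\label{sec:properties}

\subsection{How Smoothness Is Used}
The converse needs only the first derivative of $R(\cdot,D)$ at $\bp$. The second derivative enters once, in \eqref{eqn:taylor}. Differentiability in $D$ serves only to ensure that the RDF is finite slightly below $D$.

\subsection{Zero Distortion}
The case $D=0$ is discussed in \cite{IK}, although no lower distortion level is available there. Suppose that each source letter has a reproduction of zero distortion, and that $R(\cdot,0)$ is twice differentiable near $\bp$. In the proof of part 1, take $D_n=0$. Then $\mu(B(\bx))=1$, and data processing gives $\nu(B(\bx))\ge e^{-D(\mu\|\nu)}$ in place of Lemma~\ref{lem:ball}. The rest of the proof is unchanged. Under Hamming distortion this recovers the lossless dispersion $\mathrm{Var}[\log p_X]$ of \cite{Strassen}.

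\subsection{Type Covering}
Although we did not need it, a refined type covering lemma follows at once. Inequality \eqref{eqn:balltype} holds for every $n$ and every type $\bq$ with $R(\bq,D_n)<\infty$. By a union bound over at most $L^n$ source words, some codebook of size at most
\[
1+4n^2(\log L)\,e^{nR(\bq,\,D-\Dm/n)}
\]
covers every word of type $\bq$. The polynomial factor does not depend on the reproduction alphabet.

\section{The Quadratic-Gaussian Case}\label{sec:QG}

Now let the source be i.i.d.\ $\mathcal N(0,\sigma^2)$ with $d(x,y)=(x-y)^2$ and $0<D<\sigma^2$, so that $R(\sigma^2,D)=\frac12\log(\sigma^2/D)$. A proof of the following result is outlined in \cite{IK}, using Rogers' sphere covering theorem. For completeness we give a full proof by the classical geometric argument \cite{Sakrison,KV}, for which we claim no novelty.

\begin{theorem}\label{thm:QG}
For $0<\eps<1$, the least rate $R_{\sigma^2,D,\eps}(n)$ satisfies
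\[
O\!\left(\frac1n\right)\le R_{\sigma^2,D,\eps}(n)-R(\sigma^2,D)-\frac{Q^{-1}(\eps)}{\sqrt{2n}}\le\frac{5\log n}{2n}+O\!\left(\frac1n\right).
\]
\end{theorem}

\begin{proof}
Define $s(\delta)$ by $\Pr\{\|\bX\|^2>ns(\delta)\}=\delta$. For $\delta=\eps+O(n^{-1/2})$, the Berry--Esseen theorem gives $s(\delta)=\sigma^2\bigl(1+\sqrt{2/n}\,Q^{-1}(\eps)\bigr)+O(1/n)$. Thus
\begin{equation}\label{eqn:s}
\frac12\log\frac{s(\delta)}D=R(\sigma^2,D)+\frac{Q^{-1}(\eps)}{\sqrt{2n}}+O\!\left(\frac1n\right).
\end{equation}

\emph{Achievability part.} Let $s=s(\eps-n^{-1/2})$, which exceeds $D$ for large $n$, and let $\varphi=\arcsin\sqrt{D/s}$. Draw codewords independently and uniformly from the sphere of radius $\sqrt{n(s-D)}$. Suppose that $u=\|\bx\|/\sqrt n$ lies in $[\sqrt s-2D/\sqrt s,\ \sqrt s]$. A codeword within angle $\varphi$ of $\bx$ has distortion at most
\[
u^2-2u(s-D)/\sqrt s+s-D\le D,
\]
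since this convex quadratic equals $D$ at both ends of the interval. By Chebyshev's inequality for the lower end, $\|\bX\|/\sqrt n$ misses the interval with probability at most $\eps-n^{-1/2}+O(1/n)$.

Let $v_n$ be the volume of the unit ball in $\mathbb R^n$, so that $v_n\le2v_{n-1}$. The sector of that ball with half-angle $\varphi$ contains a cone of height $\cos\varphi$ and base radius $\sin\varphi$, whose volume is $v_{n-1}\cos\varphi\,\sin^{n-1}\varphi/n$. Each codeword thus lies within angle $\varphi$ of $\bx$ with probability at least $\beta=(D/s)^{n/2}\cos\varphi/(2n)$. With $M=\lceil(\log n)/\beta\rceil$ codewords, $\bx$ remains uncovered with probability at most $1/n$. For large $n$ the average excess distortion probability is then at most $\eps$, and
\[
\log M\le\frac n2\log\frac sD+\log n+\log\log n+O(1).
\]
The upper bound follows from \eqref{eqn:s}.

\emph{Converse part.} The set covered by $M$ codewords has no more volume than a ball of radius $M^{1/n}\sqrt{nD}$. Among sets of a given volume, the centered ball has the largest Gaussian probability. Hence $DM^{2/n}\ge s(\eps)$, and \eqref{eqn:s} gives the lower bound.
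\end{proof}

\section{Proof of the Ball Lemma}\label{sec:ball}

\begin{proof}[Proof of Lemma~\ref{lem:ball}]
Write $S(\by)=\sum_kd(x_k,y_k)$ and $t=nD$, so that $B(\bx)=\{S\le t\}$ and $E_\mu[S]\le t-\Dm$. We may assume that $D(\mu\|\nu)<\infty$, which forces $\nu\{S\le t\}>0$. We may also assume that $\nu\{S\le t\}<\frac12$, since otherwise the claim is immediate.

For $\lambda\ge0$, define the product distribution
\[
\nu_\lambda(\by)=\nu(\by)e^{-\lambda S(\by)}/Z_\lambda,\qquad Z_\lambda=E_\nu[e^{-\lambda S}].
\]
The probability $\nu_\lambda\{S\le t\}$ is continuous in $\lambda$. It starts below $\frac12$, and it tends to $1$ because $\nu_\lambda$ concentrates on the minimizers of $S$ in the support of $\nu$. Fix $\lambda$ with $\nu_\lambda\{S\le t\}=\frac12$.

Draw $\bY$ and $\bY'$ independently from $\nu_\lambda$. Each of the hybrid words
\[
\bY^{(k)}=(Y'_1,\dots,Y'_k,Y_{k+1},\dots,Y_n),\qquad 0\le k\le n,
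\]
also has distribution $\nu_\lambda$. With probability $\frac14$ we have $S(\bY^{(0)})>t\ge S(\bY^{(n)})$. Changing one letter changes $S$ by at most $\Dm$, so on this event the first hybrid with $S\le t$ lies in the window $A=\{t-\Dm<S\le t\}$. A union bound over $k=1,\dots,n$ gives
\begin{equation}\label{eqn:window}
\nu_\lambda(A)\ge\frac1{4n}.
\end{equation}

Finally, by Jensen's inequality,
\[
Z_\lambda\ge E_\mu\!\left[\frac{\nu(\bY)}{\mu(\bY)}\,e^{-\lambda S(\bY)}\right]\ge e^{-D(\mu\|\nu)-\lambda(t-\Dm)} .
\]
On $A$ we have $S>t-\Dm$, and hence $\nu_\lambda(\by)\le e^{D(\mu\|\nu)}\nu(\by)$. Summing over $A\subseteq B(\bx)$ and using \eqref{eqn:window} proves the lemma.
\end{proof}

\end{document}
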